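\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{exas}[thm]{Examples}
\newtheorem{pro}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\hol{\mathfrak{hol}}
\def\so{\mathfrak{so}}
\newcommand{\grad}{{\rm grad}\,}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\diver}{{\rm div}}

\title{Terminating ambient metrics in Riemannian signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\subjclass[2020]{Primary: 53C18; Secondary: 53C25, 53C29.}
\keywords{ambient metric, Einstein metric, warped product, conformal holonomy}

\begin{abstract}
We consider Riemannian metrics $g$ whose Fefferman--Graham expansion is
given by the closed formula $g_\rho=g(1+\rho P)^2$, where $P$ is the
Schouten tensor. The formula is known to hold for conformally flat metrics,
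for Einstein metrics and for the special Einstein products of Gover and
Leitner. We decide whether, up to a local conformal change, there are
any others. If the Weyl tensor is harmonic there are none, and on a dense
open set all solutions are classified as warped products with Einstein
fibres. The same holds if $P$ has at most one multiple eigenvalue.
In general, however, there are others: in every dimension $n\geq 6$ we
construct an infinite-dimensional family of local solutions with full
conformal holonomy $\so(n+1,1)$. Some of them can be written in terms of
elementary functions.
\end{abstract}
\maketitle

\section{Introduction and notations}

Throughout, $(M,g)$ is a connected smooth Riemannian manifold of dimension
$n\geq3$. Symmetric $(0,2)$-tensors are identified with self-adjoint
endomorphisms, and bivectors with skew endomorphisms by
$(a\wedge b)c=\langle b,c\rangle a-\langle a,c\rangle b$.
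The curvature tensor is $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, and
$S$ is the scalar curvature. The {\sf Schouten tensor} $P$, the
{\sf Weyl tensor} $W$ and the {\sf Cotton tensor} $C$ are defined by
\begin{align*}
(n-2)P&=\Ric-\tfrac{S}{2(n-1)}\,g,\\
W(U,V)&=R(U,V)-PU\wedge V-U\wedge PV,\\
C(U,V)&=(\nabla_UP)V-(\nabla_VP)U.
\end{align*}
One says that the Weyl tensor is {\sf harmonic} if $C=0$.
An $m$-dimensional Einstein space, $m\geq2$, has {\sf normalized scalar
curvature} $k$ if $\Ric=(m-1)kg$; for surfaces we require $k$ to be constant.
A {\sf special Einstein product} is a Riemannian product of two Einstein
spaces with normalized scalar curvatures $k$ and $-k$.

\medskip
An {\sf ambient metric} of $g$ in the sense of Fefferman and Graham
\cite{FG} is a Lorentzian metric
\begin{equation}\label{eq:ambient}
\widetilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_\rho|_{\rho=0}=g,
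\end{equation}
which solves the equation $\Ric(\widetilde g)=0$ formally in $\rho$.
For odd $n$ this determines the whole Taylor series
$g_\rho=g+2\rho P+\ldots$, and for even $n$ the terms of order less than $n/2$.
We call $g$ {\sf terminating} if (\ref{eq:ambient}) is Ricci flat for
\begin{equation}\label{eq:terminate}
g_\rho(U,V)=g\big((1+\rho P)U,(1+\rho P)V\big).
\end{equation}
Equivalently, the Poincar\'e metric $r^{-2}(dr^2+g_{-r^2/2})$ formed with
(\ref{eq:terminate}) is Einstein. In odd dimensions this is the same as
the vanishing of all extended obstruction tensors of Graham \cite{Gr}.
In even dimensions it implies that the ambient obstruction tensor vanishes.

\medskip
The {\sf tractor bundle} \cite{BEG} is $\T=\R X\oplus TM\oplus\R Y$, where
$X,Y$ are null, orthogonal to $TM$, and $\langle X,Y\rangle=1$.
It carries the metric connection
\begin{equation}\label{eq:tractor}
\begin{gathered}
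D_UX=U,\qquad D_UY=PU,\\
D_UV=\nabla_UV-g(PU,V)X-g(U,V)Y
\end{gathered}
\end{equation}
with curvature $W(U,V)+C(U,V)\wedge X$.
The holonomy of $D$ depends only on the conformal class and is called the
{\sf conformal holonomy}. Its Lie algebras form a parallel subbundle
$\hol\subset\Lambda^2\T$ which contains the values of the curvature.
The holonomy is {\sf full} if $\hol=\Lambda^2\T\cong\so(n+1,1)$.
On an Einstein space the section $Y-\frac k2X$ is parallel, and on a special
Einstein product $M_1\times M_2$ the subbundle
$TM_1\oplus\R(Y+\frac k2X)$ is parallel. Hence a metric with full conformal
holonomy is not conformal to either of these.

\section{Terminating metrics: Basic equations}

Formula (\ref{eq:terminate}) is known to hold in three cases: for Einstein
metrics and for conformally flat metrics, see \cite{SS} and
\cite[Ch.~7]{FG}, and for special Einstein products by a theorem of Gover
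and Leitner \cite{GL}. In indefinite signature there are further ambient
metrics which are polynomial in $\rho$, see \cite{LN}, \cite{ALN}.
In the Riemannian case the following question seems to have been undecided.

\medskip
{\sc Question:} Is every terminating metric conformal, near a generic point,
to an Einstein metric or to a special Einstein product?

\medskip
We first write the condition as an identity between rational functions.
Let $M'\subset M$ be the dense open set on which the number of distinct
eigenvalues of $P$ is locally constant. On $M'$ the eigenspaces $E_\lambda$
are smooth, and we use local orthonormal frames with $Pe_i=\lambda_ie_i$. We put
$$\Gamma_{ijk}=g(\nabla_{e_i}e_j,e_k),\qquad C_{ijk}=g(C(e_i,e_j),e_k),$$
and $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$, similarly for $W$. Then
\begin{equation}\label{eq:cotton}
C_{ijk}=\delta_{jk}\,e_i\lambda_j-\delta_{ik}\,e_j\lambda_i
+(\lambda_j-\lambda_k)\Gamma_{ijk}-(\lambda_i-\lambda_k)\Gamma_{jik},
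\end{equation}
and $C_{ijk}+C_{jki}+C_{kij}=0$.
For a real constant $z$ which is not an eigenvalue let
$$A=P-z,\qquad a_i=\lambda_i-z,\qquad G_z=g(A\,\cdot,A\,\cdot).$$
The fields $f_i=e_i/a_i$ are orthonormal for $G_z$. The identity
$A[U,V]=\nabla_U(AV)-\nabla_V(AU)-C(U,V)$ shows that
$[f_i,f_j]=\sum_kc_{ijk}f_k$ with
\begin{equation}\label{eq:brackets}
c_{ijk}=\frac{\Gamma_{ijk}}{a_i}-\frac{\Gamma_{jik}}{a_j}
-\frac{C_{ijk}}{a_ia_j}.
\end{equation}

\begin{lem}\label{basic}
The metric $g$ is terminating if and only if the following equations hold on
$M'$ for all $i,k$, all eigenvalues $\lambda$ and all admissible $z$:
\begin{align}
\sum_{j:\,\lambda_j=\lambda}C_{ijj}&=0,\label{eq:E1}\\
\Ric_{G_z}(f_i,f_k)&=\delta_{ik}\sum_{j\neq i}
\frac{\lambda_i+\lambda_j}{a_ia_j}.\label{eq:E2}
\end{align}
\end{lem}

\begin{proof}
Let $Q=\frac12g_\rho^{-1}\partial_\rho g_\rho=P(1+\rho P)^{-1}$.
Then $\partial_\rho^2g_\rho=2g_\rho Q^2$. We insert this into the formulas
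\cite[(3.17)]{FG} for $\Ric(\widetilde g)$. The $\rho\rho$-component vanishes
identically, and the other components vanish if and only if
\begin{gather*}
\diver\, Q=d\,\tr Q,\\
\Ric_{g_\rho}=(n-2)Q+(\tr Q)\,{\rm id}+2\rho Q^2-2\rho(\tr Q)Q
\end{gather*}
with respect to $g_\rho$. The right hand side of the second equation has the
eigenvalues
$\sum_{j\neq i}(\lambda_i+\lambda_j)(1+\rho\lambda_i)^{-1}(1+\rho\lambda_j)^{-1}$.
For $\rho=-1/z$ we have $G_z=z^2g_\rho$, so this equation is (\ref{eq:E2}).

Since $Q=-z-z^2A^{-1}$, the first equation means that
$\diver A^{-1}-d\,\tr A^{-1}$ vanishes for $G_z$. By (\ref{eq:cotton}) and
(\ref{eq:brackets}) the value of this 1-form on $f_i$ is
$$\sum_{j\neq i}\Big[\Big(\frac1{a_j}-\frac1{a_i}\Big)c_{ijj}
+\frac{e_i\lambda_j}{a_ia_j^2}\Big]
=\frac1{a_i^2}\sum_j\frac{C_{ijj}}{a_j}.$$
At each point all these expressions are rational in $z$. So they vanish for
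large $|z|$ if and only if they vanish identically. For the last one this is
(\ref{eq:E1}).
\end{proof}

\begin{cor}\label{codazzi}
Assume $C=0$. Then on $M'$ the following hold:
\begin{enumerate}
\item {\rm (Derdzi\'nski \& Shen \cite{DS})}
$W(E_\lambda,E_\mu)\subset E_\lambda\wedge E_\mu$.
\item $g$ is terminating if and only if, for all $i,k$ and all eigenvalues
$\lambda$,
\begin{equation}\label{eq:partial}
\sum_{j:\,\lambda_j=\lambda}W_{jikj}=0.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
The connection $A^{-1}\nabla A$ preserves $G_z$, and it is torsion free since
$C=0$. Therefore the curvature tensor of $G_z$ has the components
$R_{ijkl}/(a_ia_j)$ in the frame $f_i$. These are symmetric in the two pairs of
indices for all $z$. Hence $R_{ijkl}=0$ unless the unordered pairs
$\{\lambda_i,\lambda_j\}$ and $\{\lambda_k,\lambda_l\}$ coincide, which gives (1).
Equation~(\ref{eq:E2}) becomes $\sum_jW_{jikj}/a_j=0$, which gives (2).
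\end{proof}

\begin{exa}\label{standard}\rm (standard metrics)

Consider a warped product
$$g=g_0+w_1^2g_1+\cdots+w_r^2g_r\quad\mbox{on}\quad
M_0\times F_1\times\cdots\times F_r,$$
where the $w_\nu$ are positive functions on $M_0$ and $(F_\nu,g_\nu)$ is an
Einstein space of dimension at least 4 with normalized scalar curvature
$k_\nu$. We allow $r=0$, and $M_0$ may be a point. The {\sf model} of $g$ is
obtained by replacing each $g_\nu$ by a metric of constant sectional curvature
$k_\nu$. We call $g$ {\sf standard} if its model is conformally flat. The three
known cases are of this type.

\smallskip
{\it A standard metric is terminating and has $C=0$.} Indeed, in adapted
orthonormal frames its curvature tensor differs from that of the model by
$\sum w_\nu^{-2}W_\nu$, where $W_\nu$ is the Weyl tensor of $g_\nu$. So this
sum is the Weyl tensor of $g$. Both Schouten tensors consist of the same
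endomorphism $P_0$ of $TM_0$ and the same scalars $\lambda_\nu$ on $TF_\nu$.
For both metrics the equation $C=0$ says that $P_0$ is a Codazzi tensor and that
$\grad\lambda_\nu=(P_0-\lambda_\nu)\,\grad\log w_\nu$. It holds for the model,
hence for $g$. Finally (\ref{eq:partial}) holds because $W_\nu$ is trace-free
and $TF_\nu$ lies in one eigenspace.

\smallskip
{\it A standard metric is locally conformal to an Einstein metric or to a
special Einstein product.} For $r=0$ this is clear. Otherwise
$w_1^{-2}g=g_1+g'$ is a Riemannian product. If $g'$ has dimension 0 it is
Einstein. If $g'$ has dimension 1 it is locally conformally Einstein by
\cite[Prop.~3.1]{KR}. In the remaining case the model of $g_1+g'$ is a
conformally flat product with factors of dimension at least 2. So the model of
$g'$ has constant curvature $-k_1$, and $g'$ is Einstein with normalized scalar
curvature $-k_1$.
\end{exa}

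\section{Terminating metrics: Main Theorem}

In a special Einstein product each factor can be rescaled without changing the
Ricci tensor. The new examples keep this property although they are not
products. The metric of the second factor varies harmonically along the first
one, and the curvature of the first factor compensates for the energy of this
variation. For flat tori which vary holomorphically over a surface this
mechanism is familiar from the Ricci flat metrics of Greene, Shapere, Vafa and
Yau \cite{GSVY}.

Let $(B^b,g_B)$ be a Riemannian manifold, and let $h=(h_p)_{p\in B}$ be a family
of metrics on a manifold $F^m$, where $b,m\geq2$. For $Z\in TB$ we define the
self-adjoint endomorphism $K_Z=\frac12h^{-1}(Zh)$ of $TF$. At a fixed point $y$
of $F$ this is a 1-form on $B$ with values in the fixed vector space
${\rm End}(T_yF)$. Its divergence is denoted by $\diver_BK$.

\begin{pro}\label{twist}{\rm (Harmonic families of Einstein fibres)}

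Assume that all $h_p$ have the same volume form and that
\begin{align}
\Ric_h&=-(m-1)h,&\diver_hK_Z&=0,\label{eq:fibre}\\
\Ric_B(Z,Z')-\tr(K_ZK_{Z'})&=(b-1)g_B(Z,Z'),&\diver_BK&=0.\label{eq:base}
\end{align}
Then $g=g_B+h$ on $B\times F$ is terminating. Its Schouten tensor is
$P=\frac12(g_B-h)$. Its Cotton tensor vanishes on $TB\times TB$ and on
$TF\times TF$, and $C(U,Z)=K_ZU$ for $U\in TF$, $Z\in TB$.
\end{pro}

\begin{proof}
Let $Z_i$ be an orthonormal frame of $B$ and $K_i=K_{Z_i}$. The slices
$B\times\{y\}$ are totally geodesic. For vector fields $Z,Z'$ on $B$ and
$U,U'$ on $F$ we have
\begin{equation}\label{eq:connection}
\nabla_UZ=\nabla_ZU=K_ZU,\qquad
\nabla_UU'=\nabla^h_UU'-\sum_ih(K_iU,U')Z_i.
\end{equation}
This gives $R(U,Z)Z'=-(\nabla^B_ZK)_{Z'}U-K_ZK_{Z'}U$. Together with the
equations of Gauss and Codazzi and with $\tr K_Z=0$ we obtain
\begin{align*}
\Ric(Z,Z')&=\Ric_B(Z,Z')-\tr(K_ZK_{Z'}),\\
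\Ric(Z,U)&=(\diver_hK_Z)(U),\\
\Ric(U,U')&=\Ric_h(U,U')-h\big((\diver_BK)U,U'\big).
\end{align*}
Hence $\Ric=(b-1)g_B-(m-1)h$ and $P=\frac12(g_B-h)$. The Cotton tensor follows
from (\ref{eq:connection}), and it satisfies (\ref{eq:E1}) since $\tr K_Z=0$.

The metric $G_z=(\frac12-z)^2g_B+(\frac12+z)^2h$ has the same tensor $K$, and
both divergences still vanish. So it has the same Ricci tensor as $g$.
This is Equation~(\ref{eq:E2}), because $\lambda_i+\lambda_j$ is $1$ on $B$,
is $-1$ on $F$, and is $0$ for mixed pairs.
\end{proof}

\begin{thm}\label{main}{\rm (Main Theorem on terminating metrics)}
\begin{enumerate}
\item In every dimension $n\geq6$ there is an infinite-dimensional family of
pairwise non-isometric real analytic terminating Riemannian metrics on a ball
such that every connected open subset has full conformal holonomy.
No open subset is conformal to an Einstein space or to a special Einstein
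product.
\item A Riemannian metric is terminating and has harmonic Weyl tensor if and
only if it is standard in a neighborhood of every point of a dense open set.
\item If the Schouten tensor of a terminating metric has at most one multiple
eigenvalue at each point of a dense set, then the Weyl tensor is harmonic.
\end{enumerate}
\end{thm}

Thus the answer to the Question is negative in general, and by
Example~\ref{standard} it is positive in the situations of (2) and (3).
These two parts are proved in Sections \ref{sec:harmonic} and \ref{sec:simple}.

\begin{proof}[Proof of part {\rm (1)}]
{\sc Step 1: The base.} On the upper half plane $\{\xi+i\zeta\mid\zeta>0\}$
consider the positive definite unimodular matrix
$$q=\frac1\zeta\begin{pmatrix}1&\xi\\ \xi&\xi^2+\zeta^2\end{pmatrix}.$$
We have
$$q^{-1}q_\xi=\frac1{\zeta^2}\begin{pmatrix}-\xi&\zeta^2-\xi^2\\1&\xi\end{pmatrix},
\qquad
q^{-1}q_\zeta=\frac1\zeta\begin{pmatrix}-1&-2\xi\\0&1\end{pmatrix}.$$
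Hence $(q^{-1}q_\xi)_\xi+(q^{-1}q_\zeta)_\zeta=0$, and $K=\frac12q^{-1}dq$
satisfies $\tr(K^2)=(d\xi^2+d\zeta^2)/(2\zeta^2)$. Consequently
(\ref{eq:base}) holds for this $K$ and for
$g_B=e^{2\varphi}(d\xi^2+d\zeta^2)$ if and only if
\begin{equation}\label{eq:phi}
\varphi_{\xi\xi}+\varphi_{\zeta\zeta}+e^{2\varphi}+\frac1{2\zeta^2}=0.
\end{equation}
By the Cauchy--Kovalevskaya theorem this has a solution on a disc $B$ around $i$
with arbitrary analytic initial data $\varphi,\varphi_\zeta$ along $\zeta=1$.

\medskip
{\sc Step 2: The fibre.} We regard $q$ as a flat metric on the $(x,y)$-plane.
For $n\geq7$ let
\begin{equation}\label{eq:h1}
h=ds^2+e^{2\alpha s}q+h',\qquad 2\alpha^2=n-3,
\end{equation}
where $h'$ is the hyperbolic metric of dimension $n-5$ with Einstein constant
$-(n-3)$. This is a product $H^3\times H^{n-5}$. For $n=6$ let
\begin{equation}\label{eq:h2}
h=ds^2+e^{2\alpha s}q+e^{4\alpha s}\big(dv+\alpha(x\,dy-y\,dx)\big)^2,
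\qquad\alpha^2=\tfrac12.
\end{equation}
This is the complex hyperbolic plane of holomorphic sectional curvature $-2$ in
horospherical coordinates. In both cases the metrics for different $q$ are
related by unimodular linear maps of $(x,y)$. They have the same volume form and
satisfy $\Ric_h=-(m-1)h$ with $m=n-2$.

Let $\mathcal D\subset TF$ be the plane field spanned by the gradients of $x$
and $y$. The tensor $K_Z$ acts on $\mathcal D$ by the matrix of Step~1 and
vanishes on $\mathcal D^\perp$. So (\ref{eq:base}) holds. The spaces $H^3$ and
$\mathbb CH^2$ appear here as solvable groups, on which $h$ and $K_Z$ are left
invariant. The $q$-rotations of $(x,y)$ are isometric automorphisms. They act
with weight 2 on the left invariant trace-free symmetric tensors on
$\mathcal D$, and with weights 0 and 1 on the left invariant 1-forms. The
divergence is equivariant, so $\diver_hK_Z=0$. By Proposition~\ref{twist} the
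metric $g=g_B+h$ is terminating.

A local isometry between two such metrics preserves the eigenspaces of $P$ and
their second fundamental forms. It therefore induces a local isometry of the
bases which also preserves $\tr(K^2)$, that is, an isometry of the hyperbolic
plane. These form a 3-dimensional group, whereas $\varphi$ depends on two
arbitrary analytic functions.

\medskip
{\sc Step 3: $\hol$ contains $\Lambda^2TF$.} We work on an arbitrary connected
open set. Put $N=Y-\frac12X$, so that $\langle N,N\rangle=-1$. For $U,U'$
tangent to $F$, Equations (\ref{eq:tractor}) and (\ref{eq:connection}) give
$$D_UN=-U,\qquad D_UU'=\nabla^h_UU'+\Pi(U,U'),$$
where
$$\Pi(U,U')=-\sum_ih(K_iU,U')Z_i-h(U,U')N.$$
The curvature of $D$ on such a pair is $W(U,U')=R(U,U')+U\wedge U'$.
Let $e=\partial_s$, and note that $K_Ze=0$.

For $n\geq7$ the factor $H^{n-5}$ splits off from $g$. So $\hol$ contains
$U\wedge U'$ whenever $U$ is tangent to $H^3$ and $U'$ is tangent to $H^{n-5}$.
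These elements generate $\Lambda^2TF$.

For $n=6$ let $J$ be the complex structure of the fibres, extended by zero to an
element of $\Lambda^2\T$. The fields $e$, $Je$ and $[e,Je]$ lie in the kernel of
each $K_Z$. By (\ref{eq:connection}) and the Gauss equation, $R(e,Je)$
annihilates $TB$ and equals $R^h(e,Je)=J-e\wedge Je$. Hence $J\in\hol$.
With an orthonormal frame $U_\mu$ of $TF$ we have
$$D_UJ=\sum_\mu JU_\mu\wedge\Pi(U,U_\mu).$$
Taking $U=Je$ and $U=e$ we find $e\wedge N\in\hol$ and $Je\wedge N\in\hol$.
For $U\in\mathcal D$ we have $D_Ue=\alpha U$. So $\hol$ also contains
\begin{align*}
D_U(e\wedge N)&=U\wedge(e+\alpha N),\\
[\,e\wedge N,\,U\wedge(e+\alpha N)\,]&=-U\wedge(\alpha e+N).
\end{align*}
Since $\alpha^2\neq1$, it contains $U\wedge N$. Thus $TF\wedge N\subset\hol$,
and the brackets of these elements span $\Lambda^2TF$.

\medskip
{\sc Step 4: The holonomy is full.} For sections $U,U'$ of $\mathcal D$ we have
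$$D_U(e\wedge U')\equiv e\wedge\Pi(U,U')\pmod{\Lambda^2TF}.$$
On $\mathcal D$ the endomorphisms $K_1,K_2$ and the identity are linearly
independent. Therefore the vectors $\Pi(U,U')$ span $TB\oplus\R N$, and $\hol$
contains $e\wedge TB$ and $e\wedge N$. For a unit field $Z$ on $B$ we have
$D_Ze=0$ and
$$D_Z(e\wedge Z)=e\wedge\big(\nabla_ZZ-Y-\tfrac12X\big).$$
Consequently $\hol$ contains $e\wedge\T$, which generates $\Lambda^2\T$.
\end{proof}

\begin{exas}\label{explicit}\rm
(1) (an elementary solution)

For $0<r<\pi/2$ let
$$g_B=dr^2+\sin2r\,(d\theta_1^2+d\theta_2^2),\qquad
q=\tan r\,dx^2+\cot r\,dy^2.$$
Here $K=(\sin2r)^{-1}{\rm diag}(1,-1)\,dr$ is divergence free, and
$\Ric_B=2g_B+2(\sin2r)^{-2}dr^2$. So (\ref{eq:base}) holds with $b=3$.
With the fibre (\ref{eq:h2}) and $\alpha=1/\sqrt2$ we obtain the terminating
7-dimensional metric
\begin{align*}
g={}&dr^2+\sin2r\,(d\theta_1^2+d\theta_2^2)+ds^2
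+e^{2\alpha s}(\tan r\,dx^2+\cot r\,dy^2)\\
&+e^{4\alpha s}\big(dv+\alpha(x\,dy-y\,dx)\big)^2.
\end{align*}
Its conformal holonomy is full as well. Step~3 is unchanged. In Step~4 the
vectors $\Pi(U,U')$ span only $\partial_r$ and $N$, and the missing elements are
$D_{\partial_{\theta_i}}(e\wedge\partial_r)=\cot2r\;e\wedge\partial_{\theta_i}$.

\medskip
(2) (dimension five)

If we omit $h'$ in (\ref{eq:h1}) and take $\alpha=1$, we obtain terminating
metrics in dimension 5. They are nowhere standard, because $C\neq0$. However,
they do not answer the Question. With $u=e^{-s}$ the metric
$e^{-2s}g=(du^2+u^2g_B)+q$ is Ricci flat, by the formulas in the proof of
Proposition~\ref{twist}.
\end{exas}

{\sc Remark:} In the situation of Proposition~\ref{twist} the Poincar\'e metric
is the Einstein metric $d\sigma^2+\sinh^2\!\sigma\;g_B+\cosh^2\!\sigma\;h$.
For $K=0$ this is the metric of Gover and Leitner \cite{GL}.

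\section{Terminating metrics with harmonic Weyl tensor}\label{sec:harmonic}

In this section $g$ is terminating and $C=0$. Then $P$ is a Codazzi tensor, see
\cite[Ch.~16]{Be} and \cite{DS} for the general theory, and the curvature of $D$
is $W$. The main step is to show that $W$ does not couple different eigenspaces.
This will follow from a Bochner type argument which is pointwise, so that no
compactness is needed.

We work locally on $M'$. Let $\lambda$ be an eigenvalue of multiplicity
$m\geq2$, let $E=E_\lambda$, and let $U,U'$ denote sections of $E$. It is well
known, and immediate from (\ref{eq:cotton}), that $E$ is integrable, that
$U\lambda=0$, and that the leaves are umbilical:
$$(\nabla_UU')^\perp=g(U,U')\eta,\qquad(\lambda-P)\eta=\grad\lambda.$$
We write $\nabla^L$ for the connection of a leaf and put
$$I=Y-\lambda X,\qquad N=Y+\lambda X-\eta,\qquad
\kappa=\langle N,N\rangle=2\lambda+|\eta|^2.$$
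Then (\ref{eq:tractor}) gives
\begin{equation}\label{eq:leaf}
D_UI=0,\qquad D_UU'=\nabla^L_UU'-g(U,U')N.
\end{equation}
By the Gauss equation the curvature of a leaf is $W(U,U')+\kappa\,U\wedge U'$.
So (\ref{eq:partial}) implies $\Ric^L=(m-1)\kappa g$.

A section $Z$ of $E^\perp$ is {\sf basic} if $[U,Z]\in E$ for all $U$. Such
sections span $E^\perp$. If $Z$ is basic and a section $T$ of $\T$ is parallel
along the leaves, then
\begin{equation}\label{eq:commute}
D_UD_ZT=W(U,Z)T.
\end{equation}

\begin{lem}\label{mixed}
$W(E_\lambda,E_\mu)=0$ for any two distinct eigenvalues $\lambda,\mu$.
\end{lem}

\begin{proof}
If both eigenvalues are simple, Corollary~\ref{codazzi} leaves only one
component $W_{jiij}$, and this vanishes by (\ref{eq:partial}). So let $\lambda$
be multiple. We show that $W(E,E^\perp)=0$.

For basic $Z$ the section $D_ZI=(P-\lambda)Z-(Z\lambda)X$ is parallel along the
leaves, by (\ref{eq:commute}) and $W(U,Z)I=0$. Hence
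$g((P-\lambda)Z,(P-\lambda)Z')$ is constant along the leaves for basic $Z,Z'$.
By the Gram--Schmidt process we can choose basic fields $Z_1,\ldots,Z_{n-m}$ such
that the vectors $b_i=(P-\lambda)Z_i$ are orthonormal.

The sections $I,D_{Z_1}I,\ldots,D_{Z_{n-m}}I$ are linearly independent, and their
orthogonal complement is $E\oplus\R N$. So this bundle is parallel along the
leaves. Moreover $\langle D_UN,X\rangle=-\langle N,U\rangle=0$, and
$\langle D_UN,U'\rangle=\kappa g(U,U')$ by (\ref{eq:leaf}). Therefore
$$D_UN=\kappa U.$$
Now let
$$T_{ij}=D_{Z_i}D_{Z_j}I,\qquad u_{ij}=\langle T_{ij},X\rangle,\qquad
\psi_{ij}=\langle T_{ij},N\rangle.$$
Differentiating $\langle D_{Z_j}I,X\rangle=0$ gives $u_{ij}=-g(Z_i,b_j)$.
By (\ref{eq:commute}) we have $D_UT_{ij}=W(U,Z_i)b_j$, and this vector lies in
$E$ by Corollary~\ref{codazzi}~(1). Put
$$\Phi_{ij}(U,U')=g\big(W(U,Z_i)b_j,U'\big).$$
This tensor on the leaf is trace-free by (\ref{eq:partial}). From
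$Uu_{ij}=\langle T_{ij},U\rangle$, from (\ref{eq:leaf}) and from $D_UN=\kappa U$
we obtain on each leaf
$$(\nabla^L)^2u_{ij}=\Phi_{ij}-\psi_{ij}\,g,\qquad d\psi_{ij}=\kappa\,du_{ij}.$$
In particular $\Delta^Lu_{ij}=-m\psi_{ij}$. The Ricci identity now gives
\begin{align*}
\diver^L\Phi_{ij}&=d\Delta^Lu_{ij}+\Ric^L(\nabla^Lu_{ij},\cdot)+d\psi_{ij}\\
&=\big(-m+(m-1)+1\big)\kappa\,du_{ij}=0.
\end{align*}
On the other hand $\sum_ju_{ij}b_j=-Z_i$. Since $Z_i=(P-\lambda)^{-1}b_i$,
Equation~(\ref{eq:partial}) for the other eigenvalues gives
\begin{align*}
\sum_{i,j}u_{ij}\Phi_{ij}(U,U')&=-\sum_ig\big(W(U,Z_i)Z_i,U'\big)\\
&=-\sum_{l:\,\lambda_l\neq\lambda}
\frac{g\big(W(U,e_l)e_l,U'\big)}{(\lambda_l-\lambda)^2}=0.
\end{align*}
We take the divergence of this identity twice along the leaf. As $\Phi_{ij}$ is
divergence free and trace-free, the result is
$$0=\sum_{i,j}\big\langle(\nabla^L)^2u_{ij},\Phi_{ij}\big\rangle
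=\sum_{i,j}|\Phi_{ij}|^2.$$
Since $W(U,Z_i)\in E\wedge E^\perp$, it follows that $W(U,Z_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm (2)}]
One direction follows from Example~\ref{standard} by continuity. For the other
one, Lemma~\ref{mixed} and Corollary~\ref{codazzi} show that $W=\sum W_\lambda$
on $M'$, where $W_\lambda$ is a curvature tensor on $E_\lambda$ with vanishing
Ricci contraction. After passing to a dense open set we may assume that locally
each $W_\lambda$ vanishes either identically or nowhere.

\medskip
Let $W_\lambda\neq0$, and keep the notation above. By Lemma~\ref{mixed} and
(\ref{eq:commute}), all iterated derivatives of $I$ along basic fields are
parallel along the leaves. On a dense open set these sections, together with
$I$, span a subbundle $\mathcal F\subset\T$. By construction $\mathcal F$ is
parallel in all directions, and it is annihilated by $W(U,U')$ for $U,U'\in E$.
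Its orthogonal complement $\mathcal C$ is parallel and is contained in
$E\oplus\R N$. Let
$$\mathcal V=\mathcal C\cap X^\perp=\mathcal C\cap E.$$
This has locally constant rank on a dense open set. It contains the image of
each $W(U,U')$, so $W_\lambda$ is a tensor on $\mathcal V$. In particular the
rank of $\mathcal V$ is at least 4.

From now on let $U,U'$ be sections of $\mathcal V$. If $Z\in TM$ is orthogonal
to $\mathcal V$, then $\nabla_ZU=D_ZU\in\mathcal C\cap X^\perp=\mathcal V$.
So the orthogonal complement of $\mathcal V$ in $TM$ is integrable with totally
geodesic leaves. Next,
$$D_UU'=\nabla_UU'-g(U,U')(Y+\lambda X)\in\mathcal C.$$
Hence $\mathcal C=\mathcal V\oplus\R N'$ with $N'=Y+\lambda X-\eta'$ for a vector
field $\eta'\perp\mathcal V$, and the component of $\nabla_UU'$ normal to
$\mathcal V$ is $g(U,U')\eta'$. Finally
$D_UN'\in\mathcal C\cap X^\perp=\mathcal V$, which implies
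$\nabla_U\eta'\in\mathcal V$. So $\mathcal V$ is integrable, and its leaves are
umbilical with parallel mean curvature vector.

\medskip
In this way we obtain mutually orthogonal distributions
$\mathcal V_1,\ldots,\mathcal V_r$, one for each $\lambda$ with
$W_\lambda\neq0$. Each is umbilical with parallel mean curvature vector and has a
totally geodesic orthogonal complement. By the theorem of Hiepko \cite{Hi}, in
the version for several factors in \cite{No}, such distributions are locally
tangent to the fibres of a warped product $g_0+\sum w_\nu^2g_\nu$. (If they span
$TM$, they are parallel and we have a Riemannian product.)

By the Gauss equation the curvature of a fibre is
$$W_\lambda(U,U')+(2\lambda+|\eta'|^2)\,U\wedge U'.$$
So the fibre is Einstein with Weyl tensor $W_\lambda$. Passing to the model
removes exactly $\sum W_\lambda=W$ from the curvature tensor. Hence the model has
vanishing Weyl tensor, and for $n\geq4$ it is conformally flat. For $n=3$ we
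have $r=0$, and $g$ is conformally flat because $C=0$.
\end{proof}

\section{Simple eigenvalues and low dimensions}\label{sec:simple}

In Proposition~\ref{twist} the Schouten tensor has two multiple eigenvalues.
We now show that a terminating metric cannot have a non-zero Cotton tensor
otherwise. For this purpose we compare the poles in $z$ on the two sides of
Equation~(\ref{eq:E2}).

\begin{lem}\label{poles}
Let $g$ be terminating, and let $\lambda_k$ be a simple eigenvalue on an open
subset of $M'$. Then for all $i,j\neq k$
\begin{gather}
\frac{C_{kij}}{\lambda_i-\lambda_k}+\frac{C_{kji}}{\lambda_j-\lambda_k}=0,
\label{eq:alpha}\\
C_{ijk}=0\quad\mbox{whenever}\quad\lambda_i=\lambda_j.\label{eq:beta}
\end{gather}
\end{lem}

\begin{proof}
Let $\nabla^z$ and $\diver$ refer to $G_z$. For the unit field $f=f_k$ the
Bochner formula reads
\begin{equation}\label{eq:bochner}
\Ric_{G_z}(f,f)=\diver(\nabla^z_ff)-f(\diver f)
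-\sum_{i,j\neq k}\Theta_{ij}^2+\frac14\sum_{i,j\neq k}c_{ijk}^2,
\end{equation}
where by (\ref{eq:brackets})
$$2\Theta_{ij}=-c_{kij}-c_{kji}
=\frac{\Gamma_{ikj}}{a_i}+\frac{\Gamma_{jki}}{a_j}
+\frac1{a_k}\Big(\frac{C_{kij}}{a_i}+\frac{C_{kji}}{a_j}\Big).$$
Put $\gamma_j=\Gamma_{kjk}$. Equation~(\ref{eq:E1}) contains $C_{jkk}=0$, that
is, $e_j\lambda_k=(a_j-a_k)\gamma_j$ for $j\neq k$. Together with
(\ref{eq:brackets}) it also gives
$$\diver f_j=\sum_l\frac{\Gamma_{ljl}}{a_l},\qquad
\nabla^z_ff=-\frac1{a_k}\sum_{j\neq k}\gamma_jf_j.$$
Consequently
$$\diver(\nabla^z_ff)=-\frac1{a_k}\sum_{j\neq k}
\Big(\frac{e_j\gamma_j+\gamma_j^2}{a_j}
+\gamma_j\sum_{l\neq k}\frac{\Gamma_{ljl}}{a_l}\Big)$$
and
$$f(\diver f)=\frac1{a_k}\,e_k\Big(\sum_{l\neq k}\frac{\Gamma_{lkl}}{a_l}\Big).$$

By (\ref{eq:E2}) the left hand side of (\ref{eq:bochner}) has only simple poles
in $z$. On the right hand side a double pole at $z=\lambda_k$ can come only from
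$\sum\Theta_{ij}^2$. Up to a constant factor its coefficient is the sum of the
squares of the left hand sides of (\ref{eq:alpha}). A pole of order four at an
eigenvalue $\lambda\neq\lambda_k$ can come only from the last sum. Its
coefficient is $\frac14\sum C_{ijk}^2$, taken over $\lambda_i=\lambda_j=\lambda$.
Both coefficients must vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm (3)}]
On $M'$ the multiplicities are locally constant, so there is at most one
multiple eigenvalue. We consider the components of $C$ with a given unordered
triple of indices.

\smallskip
{\sc Case 1:} All three indices belong to a multiple eigenvalue $\lambda$.
Then (\ref{eq:cotton}) and (\ref{eq:E1}) show that $e_i\lambda=0$ for
$e_i\in E_\lambda$, and hence that these components vanish.

\smallskip
{\sc Case 2:} The index $k$ of a simple eigenvalue occurs at least twice.
Then we use $C_{jkk}=0$.

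\smallskip
{\sc Case 3:} $\lambda_k$ is simple and $\lambda_i=\lambda_j\neq\lambda_k$.
Then $C_{ijk}=0$ by (\ref{eq:beta}). The cyclic identity gives
$C_{kij}=C_{kji}$, and both vanish by (\ref{eq:alpha}).

\smallskip
{\sc Case 4:} $\lambda_i,\lambda_j,\lambda_k$ are distinct. Two of them are
simple, say $\lambda_j$ and $\lambda_k$. By (\ref{eq:alpha}) for $k$ there is a
number $\tau$ with
$$C_{kij}=\tau(\lambda_i-\lambda_k),\qquad C_{jki}=\tau(\lambda_j-\lambda_k).$$
The same equation for $j$ gives $C_{ijk}=\tau(\lambda_j-\lambda_i)$. The cyclic
identity becomes $2\tau(\lambda_j-\lambda_k)=0$, so $\tau=0$.

\smallskip
Thus $C=0$ on $M'$, and by continuity on $M$.
\end{proof}

\begin{cor}{\rm (Dimensions three and four)}

A $3$-dimensional metric is terminating if and only if it is conformally flat.
A $4$-dimensional terminating metric whose Schouten tensor has two distinct
double eigenvalues on no open set is conformally flat or Einstein near each
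point of a dense open set.
\end{cor}

\begin{proof}
In both cases $C=0$ by Theorem~\ref{main}~(3). For $n=3$ this is conformal
flatness. For $n=4$ we apply part (2) and observe that a standard metric has
either no fibre or a single fibre of dimension 4.
\end{proof}

{\sc Remark:} We have not decided the Question in dimensions 4 and 5 when there
are two multiple eigenvalues. Moreover, the metrics of Theorem~\ref{main}~(1)
are local. We do not know whether a closed manifold can carry a terminating
metric with $C\neq0$.

\end{document}
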